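\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\MM}{\overline{\mathscr M}}
\newcommand{\cH}{\mathscr H}
\newcommand{\cO}{\mathscr O}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cX}{\mathscr X}
\newcommand{\cY}{\mathscr Y}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\T}{\mathsf T}
\newcommand{\Gal}{\operatorname{Gal}(\Qb/\Q)}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Quantum singularity theory and Hodge classes]{Quantum singularity theory, Fermat varieties and Hodge classes on the moduli space of curves}
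\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan, Jarvis and Ruan conjectured that the virtual cycle of a quasi-homogeneous singularity is tautological. This predicts that the classes of the associated cohomological field theory have Hodge type $(p,p)$, even though the state space can contain odd and transcendental classes. Working with the construction of Kiem and Li, we prove this prediction for every nondegenerate singularity, every admissible group, every genus and all insertions.

We prove the same statement for the Gromov--Witten classes of every smooth complete intersection in a toric orbifold. The proof combines a degeneration to Fermat varieties with the fact that the moduli stack of stable curves has good reduction at every prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology of $\MM_{g,k}$ is much larger than its tautological ring. The first sign of this is the holomorphic $11$-form on $\MM_{1,11}$ given by the discriminant cusp form. Nevertheless, the classes produced by curve counting theories have turned out to be tautological whenever they could be determined. This does not follow from the formal properties of such theories. Pandharipande and Zvonkine \cite{PZ} constructed a cohomological field theory which takes that very $11$-form as a value.

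Let $W$ be a nondegenerate quasi-homogeneous polynomial on $\C^N$, and let $G$ be a group of diagonal symmetries of $W$ containing the exponential grading element $J$. Fan, Jarvis and Ruan \cite{FJR} attached to $(W,G)$ a state space $\cH_{W,G}=\bigoplus_{\gamma\in G}\cH_\gamma$, a virtual cycle on the stack of $W$-curves, and a cohomological field theory
$$\Lambda^{W,G}_{g,k}:\cH_{W,G}^{\otimes k}\longrightarrow H^*(\MM_{g,k},\C).$$
They conjectured that the virtual cycle is tautological \cite[\S2.4]{FJR}. On the stack of $W$-curves the statement requires some care. For $W=x^2$, for instance, the cycle is the difference of the even and odd spin components. After pushing down to $\MM_{g,k}$ the conjecture takes the following form.

\begin{conj}[Tautological conjecture]\label{conj}
For every pair $(W,G)$, all values of $\Lambda^{W,G}_{g,k}$ are tautological.
\end{conj}

The known cases in positive genus come mainly from dimension counts and from Teleman's classification of semisimple theories \cite{Te,PPZ}. The latter applies to most invertible polynomials with their maximal symmetry group \cite{HLSW}. By recent work of He and Li \cite{HL}, it also applies to the Polishchuk--Vaintrob theory of $x^p+y^q$ with any group. It cannot apply when the state space has odd classes. The all-genus Landau--Ginzburg/Calabi--Yau correspondences announced in \cite{LG1,LG2} relate certain Fermat pairs to Gromov--Witten theory.

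In Gromov--Witten theory the corresponding conjecture is due to Levine and Pandharipande \cite{LP}. Arg\"uz, Bousseau, Pandharipande and Zvonkine \cite{ABPZ} proved it for complete intersections in projective space. Maulik and Ranganathan \cite{MR} proved it for smooth toric complete intersections whose Newton polytopes have regular unimodular subdivisions. Both papers point out that the conjecture forces a great deal of vanishing: every class of odd degree, and every class of type $(p,q)$ with $p\neq q$, has to be zero.

The purpose of this paper is to prove this vanishing for all singularities. We use the construction of $\Lambda^{W,G}_{g,k}$ by Kiem and Li \cite{KL}. It has the state space of \cite{FJR}, and it agrees with the analytic construction for narrow insertions \cite{CLL}. We do not use or prove a comparison for broad insertions.

A broad sector $\cH_\gamma$ is part of the cohomology of a hypersurface in weighted projective space, so it has a Hodge decomposition. We put $\theta(\alpha)=p-q$ for a class $\alpha$ of type $(p,q)$, and $\theta(\alpha)=0$ for a narrow class.

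\begin{df}
Let $\T^p(\MM_{g,k})\subset H^{2p}(\MM_{g,k},\Q)$ be the space of classes of type $(p,p)$ which, for all but finitely many primes $\ell$, are fixed by $\Gal$ in $H^{2p}(\MM_{g,k},\Q_\ell(p))$. Write $\T(\MM_{g,k})=\bigoplus_p\T^p(\MM_{g,k})$.
\end{df}

Every tautological class belongs to $\T(\MM_{g,k})$. Our main result is the following.

\begin{thm}\label{thm:LG}
For every nondegenerate $W$, every admissible $G$, and all $g,k$ with $2g-2+k>0$, the image of $\Lambda^{W,G}_{g,k}$ lies in $\T(\MM_{g,k})\otimes\C$. In particular, all classes of odd degree in the theory vanish. More generally, for insertions of pure Hodge type,
$$\Lambda^{W,G}_{g,k}(\alpha_1,\dots,\alpha_k)=0\quad\text{unless}\quad\sum_j\theta(\alpha_j)=0.$$
\end{thm}

The polynomial need not be invertible, and the theory need not be semisimple. Our second theorem concerns the geometric side of the Landau--Ginzburg/Calabi--Yau correspondence. By a \emph{toric orbifold} we mean a smooth toric Deligne--Mumford stack with projective coarse space.

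\begin{thm}\label{thm:GW}
Let $X$ be a substack of a toric orbifold, cut out transversally by sections of line bundles. For all $g,k$ with $2g-2+k>0$, all $\beta\in H_2(X,\Q)$, and all insertions from Chen--Ruan cohomology, the Gromov--Witten classes of $X$ lie in $\T(\MM_{g,k})\otimes\C$.
\end{thm}

No positivity of the line bundles and no condition on the Newton polytopes is required.

\begin{crl}\label{crl:main}
The classes in Theorems \ref{thm:LG} and \ref{thm:GW} have the following properties.
\begin{enumerate}
\item They are tautological if $g\le1$, or if $g=2$ and $k<20$, or if their Poincar\'e duals have real dimension at most $15$.
\item If the rational Hodge conjecture holds for products of Fermat hypersurfaces, then in every genus they are linear combinations of algebraic cycle classes.
\end{enumerate}
\end{crl}

By \cite{SK}, the hypothesis in (2) follows from the Hodge conjecture for abelian varieties with complex multiplication, a proof of which has been announced in \cite{OA}. Nothing else in this paper depends on it.

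These results fall short of Conjecture \ref{conj}. There are algebraic classes in $\T(\MM_{g,k})$ which are not tautological \cite{GP}, and our method does not exclude all of them.

The following example shows why the monodromy arguments used for projective hypersurfaces are not enough to prove Theorem \ref{thm:LG}.

\begin{ex}
Let $W=x_1^3+\dots+x_9^3$, and let $G$ be its group of diagonal symmetries of determinant one. The only $G$-invariant cubic monomials are the $x_i^3$, so the pair has no moduli. The form $\omega=dx_1\wedge\dots\wedge dx_9$ defines an odd class in the untwisted sector. Monodromy and the maximal diagonal symmetry group multiply it by cube roots of unity. Thus $\omega^{\otimes3}$ is odd and is invariant under both.
\end{ex}

Our argument is arithmetic. We let the coefficients of $W$ degenerate as far as possible. The homology classes which serve as insertions then move into a special fiber assembled from Fermat hypersurfaces, and an open subgroup of $\Gal$ acts on the cohomology of that fiber by triangular matrices. On the other hand, $\MM_{g,k}$ is smooth and proper over $\Z$. Since $\Q$ has no unramified extensions, a triangular piece of its cohomology must be a sum of Tate twists. No degeneration formula is needed, because we never have to identify the limit of the virtual cycle.

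Several ingredients come from earlier work. The description of the theory by an algebraic kernel is due to Chang, Kiem and Li \cite{CKL}; we give a version in families. The comparison of cosection localization with a topological Euler class follows \cite{CLL}. The degeneration is the tropical one, as in \cite{Kh,Mi,MR}, except that our simplices need not be unimodular. Minkowski's theorem was applied to the cohomology of smooth proper stacks over $\Z$ by van den Bogaart and Edixhoven \cite{BE}.

\subsection{Organization of the paper}

Section \ref{sec:cycle} expresses the virtual cycle as an algebraic correspondence over the space of coefficients of $W$. Section \ref{sec:fermat} treats correspondences from varieties of Fermat type to $\MM_{g,k}$. Section \ref{sec:deg} constructs the degeneration. The main theorems are proved in Section \ref{sec:proofs}.

\subsection{Conventions}

Coefficients are rational unless otherwise stated. We identify the cohomology and the Chow groups of a Deligne--Mumford stack with those of its coarse space.

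An \emph{algebraic class} is a rational linear combination of cycle classes. Algebraic classes pull back to algebraic classes along any morphism between coarse spaces of smooth separated Deligne--Mumford stacks, as one sees by intersecting with the graph.

If $X$ is compact and $\Gamma\in H^*(\MM_{g,k}\times X)$, we write
$$\im\Gamma=\{\Gamma/z: z\in H_*(X)\}\subset H^*(\MM_{g,k}),$$
where $\Gamma/z$ is the slant product. We regard $\Qb$ as a subfield of $\C$.

\section{The virtual cycle as a correspondence}\label{sec:cycle}

\subsection{The state space in families}

Let $A$ be the finite set of exponents of the $G$-invariant monomials of weight one. For $c\in\C^A$ put $W_c=\sum_{a\in A}c_ax^a$. Let $U\subset\C^A$ be the Zariski open set on which the origin is the only critical point of $W_c$. The given polynomial $W$ is a point of $U$.

For $\gamma\in G$, let $\C^{N_\gamma}$ be the fixed subspace of $\gamma$. If $c\in U$, the restriction $W_{c,\gamma}$ of $W_c$ to $\C^{N_\gamma}$ has no critical point other than the origin \cite[\S2.1]{FJR}. For $N_\gamma\ge2$, the stacks
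$$\cQ_{\gamma,c}=\big[(W_{c,\gamma}^{-1}(0)\smallsetminus 0)/\C^*\big]$$
therefore form a smooth proper family $\cQ_\gamma\to U$.

Let $L_\gamma$ be the total space of $\cO(-1)$ on $\cQ_\gamma$. Its fiber over $c$ is the weighted blow-up of the cone, so there is a proper map
$$\rho_\gamma:L_{\gamma,c}\longrightarrow W_{c,\gamma}^{-1}(0).$$
The sector $\cH_\gamma$ is the $G$-invariant primitive part of $H^{N_\gamma-2}(\cQ_{\gamma,c},\C)$. In \cite[\S2.5]{KL} a class $\alpha\in\cH_\gamma$ is represented by the cone on its Poincar\'e dual, that is, by the Borel--Moore class
\begin{equation}\label{eq:cone}
\xi(\alpha)=\rho_{\gamma*}\big(\alpha\cap[L_{\gamma,c}]\big)\in H^{BM}_{N_\gamma}\big(W_{c,\gamma}^{-1}(0),\C\big).
\end{equation}

If $N_\gamma=0$ we set $\cQ_\gamma=L_\gamma=U$, and \eqref{eq:cone} still makes sense. If $N_\gamma=1$, then $J$ has no invariants and $\cH_\gamma=0$. We ignore such sectors.

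\subsection{Review of the construction}

Fix $g$ and $\gamma_1,\dots,\gamma_k\in G$. Let $S$ be the stack of rigidified $W$-curves with group $G$ of this genus and type. It is a smooth proper Deligne--Mumford stack which depends only on $G$ and the weights. Let $st:S\to\MM_{g,k}$ be the forgetful map, and put $B=\prod_j\C^{N_{\gamma_j}}$.

Polishchuk and Vaintrob \cite[\S4.2]{PV} construct the following data:
\begin{itemize}
\item the total space $M$ of a vector bundle on $S$, with a map $q:M\to B$ which is linear and surjective on each fiber;
\item a vector bundle $E$ on $M$ with a section $s$;
\item a cosection $\sigma:E\to\cO_M$.
\end{itemize}
Their cosection is built one monomial at a time. We carry out the construction for all the monomials indexed by $A$. This gives cosections $\sigma_a$ such that, for every $c\in U$, the sum $\sigma_c=\sum_a c_a\sigma_a$ has two properties.
\begin{description}
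\item[(i)] Up to sign, $\sigma_c\circ s$ is the pullback by $q$ of the function $\sum_jW_{c,\gamma_j}$ on $B$.
\item[(ii)] The common zero set of $s$ and $\sigma_c$ is the zero section $S\subset M$.
\end{description}

Next we recall the localized Gysin map of \cite[\S3.1]{KL}. Suppose that $E$ is a bundle of rank $r$ on a stack $Y$, with a section $s$ and a cosection $\sigma$ such that $\sigma\circ s=0$. Let $K$ be their common zero set. Let $\pi:\widetilde Y\to Y$ be the normalized blow-up of $\sigma^{-1}(0)$, with exceptional divisor $\Delta$ and defining section $\delta$ of $\cO(\Delta)$. The cosection induces a surjection $\pi^*E\to\cO(-\Delta)$. Its kernel $F$ is a vector bundle, and $s$ pulls back to a section of $F$.

Consider a Borel--Moore class of the form $\xi=\pi_*\zeta+\eta$, with $\eta$ supported on $\sigma^{-1}(0)$. Every class coming from intersection homology has this form. Then
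\begin{equation}\label{eq:gysin}
s^!_\sigma\xi=-\pi_*\big(\zeta\cap e(F,s)\cap e(\cO(\Delta),\delta)\big)+\eta\cap e(E,s)\in H^{BM}_*(K).
\end{equation}
Here $e(\cdot,\cdot)$ is the Euler class localized by a section.

Kiem and Li apply this to $Y=q^{-1}(Z)$, where $Z\subset B$ is the zero set of $\sum_jW_{c,\gamma_j}$. They define
\begin{equation}\label{eq:Lambda}
\Lambda^{W_c,G}_{g,k}(\alpha_1,\dots,\alpha_k)=\kappa\cdot PD\;st_*\,s^!_{\sigma_c}\,q^*\big(\xi(\alpha_1)\times\dots\times\xi(\alpha_k)\big),
\end{equation}
where $\kappa$ is a rational constant depending only on the discrete data. These classes do not depend on the auxiliary choices and form a cohomological field theory \cite[\S4]{KL}.

\subsection{An algebraic kernel over the space of coefficients}

\begin{lm}\label{lm:euler}
In the setting of \eqref{eq:gysin}, choose a Hermitian metric on $E$, and let $\sigma^\dagger$ be the section of $E$ adjoint to $\sigma$. Then $s+\sigma^\dagger$ vanishes exactly on $K$. The class
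$$\epsilon=e(E,s+\sigma^\dagger)\in H^{2r}(Y,Y\smallsetminus K)$$
satisfies $s^!_\sigma\xi=\xi\cap\epsilon$. If $Y$ is smooth, then $[Y]\cap\epsilon$ is the class of an algebraic cycle on $K$.
\end{lm}

\begin{proof}
We have $\sigma(s+\sigma^\dagger)=|\sigma|^2$, which gives the first assertion.

On $\widetilde Y$, split $\pi^*E=F\oplus F^\perp$ orthogonally. Then $s$ lies in $F$ and $\sigma^\dagger$ lies in $F^\perp\cong\cO(-\Delta)$. The metric gives an antilinear isomorphism $F^\perp\cong\cO(\Delta)$ which carries $\sigma^\dagger$ to $\delta$. It reverses orientation, so
$$\pi^*\epsilon=-e(F,s)\cup e(\cO(\Delta),\delta).$$
On $\sigma^{-1}(0)$ the class $\epsilon$ restricts to $e(E,s)$. The projection formula now identifies $\xi\cap\epsilon$ with \eqref{eq:gysin}.

For $\xi=[Y]$, take $\zeta=[\widetilde Y]$, and let $\eta$ be the sum of the components of $Y$ on which $\sigma$ is identically zero. Both terms of \eqref{eq:gysin} are then algebraic, because localized top Chern classes commute with the cycle map \cite[Ch.~19]{Fu}.
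\end{proof}

Put $\cQ=\cQ_{\gamma_1}\times_U\dots\times_U\cQ_{\gamma_k}$.

\begin{prop}\label{prop:kernel}
There is an algebraic class $\Gamma$ on $\MM_{g,k}\times\cQ$ whose restriction $\Gamma_c$ to the fiber over any $c\in U$ satisfies
\begin{equation}\label{eq:kernel}
\Lambda^{W_c,G}_{g,k}(\alpha_1,\dots,\alpha_k)=\Gamma_c\big/\big((\alpha_1\times\dots\times\alpha_k)\cap[\cQ_c]\big),
\end{equation}
up to a sign depending only on degrees.
\end{prop}

\begin{proof}
Let $L=L_{\gamma_1}\times_U\dots\times_UL_{\gamma_k}$, with its natural map to $B$, and let $Y'=M\times_BL$. Since $q$ is smooth, $Y'$ is smooth over $U$.

Pull $E$ and $s$ back to $Y'$, and use the cosection $\sum_a c_a\sigma_a$, in which the $c_a$ are now the coordinate functions of $U$. By (i) this cosection annihilates $s$. By (ii) the common zero set is $S\times\cQ$, a closed substack which is also smooth over $U$.

Lemma \ref{lm:euler} gives a class $\epsilon'$ on $Y'$ supported on $S\times\cQ$. Under the Thom isomorphism it corresponds to a class $\Gamma'\in H^*(S\times\cQ)$. This is the Poincar\'e dual of $[Y']\cap\epsilon'$, so it is algebraic. The Thom isomorphism commutes with restriction to the fibers over $U$. Hence $\Gamma'_c$ is Poincar\'e dual to $[Y'_c]\cap\epsilon'$.

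Let $\rho:Y'_c\to Y$ be the proper map induced by the $\rho_{\gamma_j}$, and write $\alpha=\alpha_1\times\dots\times\alpha_k$. Smooth pullback commutes with proper pushforward, so \eqref{eq:cone} gives
$$q^*\big(\xi(\alpha_1)\times\dots\times\xi(\alpha_k)\big)=\pm\rho_*\big(\alpha\cap[Y'_c]\big).$$
Moreover, $\rho^*\epsilon$ is the restriction of $\epsilon'$ to $Y'_c$. By Lemma \ref{lm:euler} and the projection formula, applying $s^!_{\sigma_c}$ to this class gives the pushforward to $S$ of $\pm(\Gamma'_c\cup\alpha)\cap[S\times\cQ_c]$. Thus $\Gamma=\kappa\,(st\times\mathrm{id})_*\Gamma'$ has the required property.
\end{proof}

\section{Varieties of Fermat type and the moduli space of curves}\label{sec:fermat}

\subsection{Varieties of Fermat type}

An \emph{open Fermat hypersurface} is a variety of the form
$$\{1+y_1^e+\dots+y_m^e=0\}\subset\mathbb G_m^m,\qquad e,m\ge1.$$

\begin{df}
A variety over $\Qb$ is of \emph{Fermat type} if it has a finite stratification in which every stratum admits a finite \'etale cover by a product of a torus and open Fermat hypersurfaces.
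\end{df}

Every variety over $\Qb$ has a model over a number field, so an open subgroup of $\Gal$ acts on its $\ell$-adic cohomology. We call a $\Qb_\ell$-representation of such a subgroup \emph{triangular} if, on some smaller open subgroup, all its composition factors have dimension one. This property passes to subquotients, extensions, duals and tensor products.

\begin{lm}\label{lm:triangular}
If $D$ is of Fermat type, then $H^*_c(D,\Qb_\ell)$ is triangular.
\end{lm}

\begin{proof}
The primitive cohomology of a projective Fermat hypersurface is a sum of one-dimensional eigenspaces for its group of diagonal symmetries \cite[\S7]{De3}. An open subgroup of $\Gal$ commutes with these symmetries and so preserves each eigenspace. The remaining cohomology is spanned by powers of the hyperplane class. Thus the conclusion holds for projective Fermat hypersurfaces.

The complement of an open Fermat hypersurface in its projective closure is stratified by open Fermat hypersurfaces of smaller dimension. By induction and the long exact sequence for $H^*_c$, the conclusion holds for open Fermat hypersurfaces. It holds for tori, and it passes to products by the K\"unneth formula.

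The compactly supported cohomology of a stratum of $D$ is a direct summand of that of its finite \'etale cover. The long exact sequences of the stratification now give the result for $D$.
\end{proof}

\subsection{Triangular subspaces of $H^*(\MM_{g,k})$}

Fix a projective resolution $\widetilde M$, defined over $\Q$, of the coarse space of $\MM_{g,k}$. The pullback $H^*(\MM_{g,k})\to H^*(\widetilde M)$ is injective. Let $\ell$ be a prime at which $\widetilde M$ has good reduction. This excludes only finitely many primes.

The representation $H^i(\MM_{g,k},\Q_\ell)$ of $\Gal$ has three properties.
\begin{itemize}
\item It is unramified at every prime other than $\ell$, because $\MM_{g,k}$ is a smooth proper Deligne--Mumford stack over $\Z$ \cite[\S3]{BE}.
\item It is crystalline at $\ell$, because $H^i(\widetilde M,\Q_\ell)$ is \cite{Fa}.
\item It is pure of weight $i$, because $H^i(\widetilde M,\Q_\ell)$ is \cite{De1}.
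\end{itemize}
We say that a representation with the first two properties has \emph{conductor one}. This condition passes to subquotients, sums, duals and tensor products.

\begin{lm}\label{lm:mink}
A representation of conductor one whose Hodge--Tate weights are all zero is trivial. In particular, a representation of conductor one with finite image is trivial.
\end{lm}

\begin{proof}
A crystalline representation whose Hodge--Tate weights are all zero is unramified \cite{Fo}. Thus all inertia groups act trivially. By Minkowski's theorem they generate $\Gal$ topologically. For the last assertion, note that a representation with finite image has all Hodge--Tate weights zero.
\end{proof}

Let $\chi$ be the $\ell$-adic cyclotomic character.

\begin{prop}\label{prop:arith}
Let $V\subset H^i(\MM_{g,k},\Qb_\ell)$ be a nonzero subspace which is stable under an open subgroup of $\Gal$ and is triangular. Then $i=2p$ is even, and all of $\Gal$ acts on $V$ through $\chi^{-p}$.
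\end{prop}

\begin{proof}
Choose an open normal subgroup $\Pi$ which acts on $V$ with one-dimensional composition factors. Let $V'$ be the sum of the Galois conjugates of $V$. Then $V'$ is a representation of $\Gal$ of conductor one, and its composition factors under $\Pi$ are again one-dimensional.

Let $\varrho$ be a composition factor of $V'$ under $\Gal$, and let $\mathbf G$ be the Zariski closure of its image. Every algebraic representation of $\mathbf G$ is a subquotient of a sum of tensor products of $\varrho$ and its dual. Hence it has conductor one. Applying Lemma \ref{lm:mink} to a faithful representation of the component group of $\mathbf G$, we see that $\mathbf G$ is connected.

The subgroup $\varrho(\Pi)$ has finite index in the image of $\varrho$, so it is Zariski dense in $\mathbf G$. It therefore acts irreducibly, and $\varrho$ has dimension one.

Since the local field at $\ell$ is $\Q_\ell$ itself, the character $\varrho$ has a single Hodge--Tate weight. Choose $p\in\Z$ such that $\varrho\chi^p$ has Hodge--Tate weight zero. Lemma \ref{lm:mink} gives $\varrho=\chi^{-p}$, and purity gives $i=2p$.

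This applies to every composition factor of $V'$. Hence all Hodge--Tate weights of $V'\otimes\chi^p$ are zero. By Lemma \ref{lm:mink} once more, $V'\otimes\chi^p$ is trivial.
\end{proof}

\subsection{Correspondences from varieties of Fermat type}

\begin{thm}\label{thm:fermat}
Let $D$ be a smooth projective variety of Fermat type, possibly disconnected. If $\Gamma$ is an algebraic class on $\MM_{g,k}\times D_\C$, then $\im\Gamma\subset\T(\MM_{g,k})$.
\end{thm}

\begin{proof}
We may assume that $\Gamma$ is homogeneous, so that $\im\Gamma$ is graded. Let $V$ be its part of degree $i$, and suppose $V\ne0$. It is a rational sub-Hodge structure of $H^i(\MM_{g,k})$.

The pullback of $\Gamma$ to $\widetilde M\times D$ is the class of a cycle defined over a number field, because every component of the Hilbert scheme has a $\Qb$-point. Thus $V\otimes\Qb_\ell$ is stable under an open subgroup of $\Gal$. It is a quotient of a Tate twist of the dual of $H^*(D,\Qb_\ell)$, so it is triangular by Lemma \ref{lm:triangular}. Proposition \ref{prop:arith} shows that $i=2p$ and that $\Gal$ acts trivially on $V\otimes\Q_\ell(p)$.

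It remains to find the Hodge type of $V$. As a subspace of $H^i(\widetilde M)$, it is the image of an algebraic correspondence between smooth projective varieties over a number field. The de Rham comparison isomorphism of \cite{Fa} is compatible with cycle classes, products and duality, and hence with such correspondences. So the multiplicities of the Hodge--Tate weights of $V\otimes\Q_\ell$ are the Hodge numbers of $V$. Since $V\otimes\Q_\ell$ is a sum of copies of $\Q_\ell(-p)$, the space $V$ has type $(p,p)$.
\end{proof}

\section{Degeneration of toric families}\label{sec:deg}

\subsection{Toric families}

Write a toric orbifold as a quotient of an open subset of $\C^n$ by a diagonalizable group $H$ acting diagonally. Two monomials have the same \emph{degree} if $H$ acts on them by the same character. The torus orbits of the coarse space have the form $(\C^*)^I/H$ with $I\subset\{1,\dots,n\}$.

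In this section $A$ is any finite set, and $U\subset\C^A$ is a nonempty Zariski open set with coordinates $c_a$.

\begin{df}
An \emph{elementary toric family} over $U$ is a closed subvariety of $P\times U$, where $P$ is the coarse space of a toric orbifold, defined by equations
$$\sum_{a\in A_i}c_a\,x^{m(a)}=0,\qquad i=1,\dots,d.$$
Here $A_1,\dots,A_d$ are disjoint subsets of $A$, and the monomials in each equation are distinct and of the same degree. We allow $d=0$.

A \emph{toric family} is a fiber product over $U$ of finitely many elementary ones. It is \emph{smooth} if it is the coarse space of a Deligne--Mumford stack which is smooth and proper over $U$.
\end{df}

Different factors of a toric family may use the same coefficients. For example, the coarse space of the family $\cQ$ of Section \ref{sec:cycle} is a smooth toric family.

\begin{thm}\label{thm:deg}
Let $\cX\to U$ be a smooth toric family, and let $\Gamma$ be an algebraic class on $\MM_{g,k}\times\cX$. Then there are a smooth projective variety $D$ of Fermat type and an algebraic class $\Gamma_D$ on $\MM_{g,k}\times D_\C$ such that
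$$\im\Gamma_c\subset\im\Gamma_D\qquad\text{for all }c\in U.$$
\end{thm}

The rest of this section is devoted to the proof.

\subsection{Choice of a curve of coefficients}

Choose a point $b\in U$ with nonzero rational coordinates. For $h\in\Z^A$ consider the curve
$$c(t)=\big(b_a\,t^{h(a)}\big)_{a\in A}.$$
Since $c(1)=b$, we have $c(t)\in U$ for all but finitely many $t\in\C^*$.

The family $\cX$ lies in $P\times U$, where $P$ is now the product of the toric varieties belonging to its factors. Let $O$ be a torus orbit of $P$, and let $N_O$ be its lattice of cocharacters. Restrict the equations of $\cX$ to $O$. Discard those which vanish identically, and divide each of the others by one of its surviving monomials. Along the curve $c(t)$ we obtain Laurent polynomials
\begin{equation}\label{eq:system}
f_i=\sum_{a\in A'_i}b_a\,t^{h(a)}x^{m_i(a)},\qquad i=1,\dots,d',
\end{equation}
where for each $i$ the $m_i(a)$ are distinct characters of $O$. For $w\in N_O\otimes\R$, let $I_i(w)\subset A'_i$ be the set on which $\langle m_i(a),w\rangle+h(a)$ is smallest.

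\begin{lm}\label{lm:generic}
One can choose $h$ so that the following holds for all $O$ and $w$. If $a_i\in I_i(w)$ for each $i$, then the characters
$$m_i(a)-m_i(a_i),\qquad 1\le i\le d',\quad a\in I_i(w)\smallsetminus\{a_i\},$$
are linearly independent.
\end{lm}

\begin{proof}
Characters belonging to different factors of $O$ are independent of each other. So it is enough to show that, for each elementary factor, the conclusion holds for all $h$ outside finitely many hyperplanes.

Consider an elementary family. There are finitely many choices of an orbit $O$ and of nonempty subsets $I_i\subset A'_i$. Suppose that for such a choice the differences above are dependent. Then there is a nontrivial relation
$$\sum_i\sum_{a\in I_i}\lambda_a\,m_i(a)=0\qquad\text{with}\qquad\sum_{a\in I_i}\lambda_a=0\ \text{ for each }i.$$
Fix one such relation, and require $\sum_a\lambda_ah(a)\neq0$. The sets $I_i$ are disjoint, so this excludes only a hyperplane.

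If $I_i=I_i(w)$ for all $i$, then $\langle m_i(a),w\rangle+h(a)$ is constant on each $I_i$. Any relation as above would then give $\sum_a\lambda_ah(a)=0$. Hence for our choice of $h$ there is no such relation.
\end{proof}

We fix such an $h$.

\subsection{The special fiber}

\begin{prop}\label{prop:model}
There are a smooth projective variety $\cZ$ over $\Qb$, possibly disconnected, and a morphism $\cZ\to P\times\PP^1$ with the following properties.
\begin{enumerate}
\item For all $t$ in a nonempty Zariski open set $C\subset\C^*$, we have $c(t)\in U$, and the fiber $\cZ_t$ maps onto $\cX_{c(t)}$.
\item The fiber $\cZ_0$ is the image of a smooth projective variety $D$ of Fermat type.
\end{enumerate}
\end{prop}

\begin{proof}
We construct a variety $\cZ_O$ for each orbit $O$ and take the disjoint union.

Choose a smooth projective fan in $(N_O\oplus\Z)\otimes\R$ which refines the fan of $\overline O\times\PP^1$, and on whose cones each of the functions
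$$(w,u)\longmapsto\min_{a\in A'_i}\big(\langle m_i(a),w\rangle+u\,h(a)\big)$$
is linear. Let $\cY\to\overline O\times\PP^1$ be the corresponding toric variety.

For a cone $\tau$, choose $a_i\in A'_i$ which attains the minimum on all of $\tau$. Then the functions
\begin{equation}\label{eq:normalized}
f_i\big/\big(b_{a_i}t^{h(a_i)}x^{m_i(a_i)}\big),\qquad i=1,\dots,d',
\end{equation}
are regular on the affine chart of $\tau$. On overlaps of charts they agree up to units. They therefore define a closed subscheme $\cZ'\subset\cY$, whose intersection with $O\times\mathbb G_m$ is the zero scheme of \eqref{eq:system}.

Let $O_\tau$ be an orbit of $\cY$ lying over $t=0$. The relative interior of $\tau$ contains a point $(w,1)$. The terms of \eqref{eq:normalized} which survive on $O_\tau$ are exactly those indexed by $I_i(w)$. By Lemma \ref{lm:generic}, the equations of $\cZ'\cap O_\tau$ have the form
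$$1+\sum_{a\in I_i(w)\smallsetminus\{a_i\}}\frac{b_a}{b_{a_i}}\,z_{i,a}=0,\qquad i=1,\dots,d',$$
where the $z_{i,a}$ are linearly independent characters of $O_\tau$. If some $I_i(w)$ has only one element, then $\cZ'\cap O_\tau$ is empty.

Otherwise, extend the $z_{i,a}$ to a basis of a sublattice of finite index $e$ in the character lattice of $O_\tau$. The $e$th roots of this basis are the coordinates of a torus which is a finite \'etale cover of $O_\tau$. After rescaling these coordinates over $\Qb$, the equations become
$$1+\sum_a y_{i,a}^e=0,\qquad i=1,\dots,d',$$
in disjoint sets of variables. Thus $\cZ'\cap O_\tau$ is smooth of codimension $d'$ in $O_\tau$, and it has a finite \'etale cover by a product of a torus and open Fermat hypersurfaces.

The scheme $\cZ'$ is locally defined by $d'$ equations in the smooth variety $\cY$. We have just seen that along the fiber over $0$ their differentials are independent even on the orbits. Hence $\cZ'$ is smooth near that fiber and is transverse there to the toric boundary.

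Let $D_O$ be the disjoint union of the intersections of $\cZ'$ with the toric prime divisors lying over $0$. Each of these intersections is smooth, projective, and stratified by some of the $\cZ'\cap O_\tau$. So $D_O$ is smooth projective of Fermat type, and it maps onto $\cZ'_0$.

Let $\cZ''$ be the union of the irreducible components of $\cZ'$ which meet $\cZ'_0$. By transversality each of them meets $O\times\mathbb G_m$. Every other component is proper and misses the fiber over $0$, so it lies in a single fiber. Let $\cZ_O\to\cZ''$ be a projective resolution which is an isomorphism over the smooth locus. This does not change the fiber over $0$.

The image of $\cZ_O$ in $P\times\PP^1$ lies in the closure of the zero set of \eqref{eq:system}. Hence $(\cZ_O)_t$ maps into $\cX_{c(t)}$ whenever $c(t)\in U$. For all but finitely many $t$ its image contains $\cX_{c(t)}\cap O$. Therefore $\cZ=\coprod_O\cZ_O$ and $D=\coprod_OD_O$ have the required properties.
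\end{proof}

\subsection{Proof of Theorem \ref{thm:deg}}

The homology groups of the fibers of $\cX\to U$ form a local system, $U$ is connected, and $\Gamma$ is a class on the total space. Hence $V=\im\Gamma_c$ does not depend on $c$.

Take $\cZ$, $C$ and $D$ as in Proposition \ref{prop:model}, and work over $\C$. Let $\cZ_C$ be the part of $\cZ$ lying over $C$. It maps to $\cX$, so we can pull $\Gamma$ back to an algebraic class on $\MM_{g,k}\times\cZ_C$. Taking the closure of a representing cycle, we extend it to an algebraic class $\overline\Gamma$ on $\MM_{g,k}\times\cZ$. Let $\Gamma_D$ be the pullback of $\overline\Gamma$ to $\MM_{g,k}\times D$.

For $t\in C$, the map $H_*(\cZ_t)\to H_*(\cX_{c(t)})$ is surjective. Indeed, each component of $\cX_{c(t)}$ is the generically finite image of a closed subvariety of $\cZ_t$, so its fundamental class lies in the image. Since $\cX_{c(t)}$ satisfies rational Poincar\'e duality, the projection formula then gives all of its homology. It follows that
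$$V=\{\overline\Gamma/z: z\in\text{image of }H_*(\cZ_t)\to H_*(\cZ)\}.$$

The fiber $\cZ_0$ has a neighborhood which deformation retracts onto it. By properness this neighborhood contains $\cZ_t$ for small $t$. For such $t$, the image of $H_*(\cZ_t)$ in $H_*(\cZ)$ is contained in the image of $H_*(\cZ_0)$.

Finally, $\cZ$ is smooth, and $D$ is smooth, projective and maps onto $\cZ_0$. By \cite[Prop.~8.2.7]{De2}, the maps $H^*(\cZ)\to H^*(\cZ_0)$ and $H^*(\cZ)\to H^*(D)$ have the same kernel. Dually, $H_*(\cZ_0)$ and $H_*(D)$ have the same image in $H_*(\cZ)$. We conclude that $V\subset\im\Gamma_D$. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:LG}}

Fix the sectors $\gamma_1,\dots,\gamma_k$ of the insertions. By Proposition \ref{prop:kernel}, the corresponding values of $\Lambda^{W,G}_{g,k}$ lie in $(\im\Gamma_c)\otimes\C$, where $\Gamma$ is an algebraic class on $\MM_{g,k}\times\cQ$ and $W=W_c$. The coarse space of $\cQ$ is a smooth toric family. Theorems \ref{thm:deg} and \ref{thm:fermat} give
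$$\im\Gamma_c\subset\im\Gamma_D\subset\T(\MM_{g,k}).$$

Since $\Gamma_c$ is algebraic, \eqref{eq:kernel} shows that every Hodge component of $\Lambda^{W,G}_{g,k}(\alpha_1,\dots,\alpha_k)$ has $p-q=\sum_j\theta(\alpha_j)$. We have just shown that only components with $p=q$ occur. So the class vanishes unless this sum is zero. \qed

\subsection{Proof of Theorem \ref{thm:GW}}

Let the equations of $X$ vary over all polynomials of the same degrees. Let $U$ be the open set of coefficients for which they are transverse. This gives a smooth proper family of Deligne--Mumford stacks over $U$ with $X$ as a fiber. Its inertia stack is also smooth and proper over $U$.

The inertia stack of the ambient toric orbifold is a disjoint union of closed toric substacks. Restricting the equations to these, we see that the coarse space $\mathscr I$ of the inertia stack of our family is a disjoint union of smooth elementary toric families. Its $k$th fiber power $\mathscr I^k$ over $U$ is thus a disjoint union of smooth toric families.

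Fix an ample class on the ambient coarse space and a degree $d$. The stack of genus-$g$, $k$-pointed twisted stable maps of degree $d$ to the fibers is proper over $U$ and has a relative virtual cycle \cite{AGV}. This cycle restricts to the virtual cycle of each fiber \cite[Prop.~7.2]{BF}. Its pushforward is an algebraic class on $\MM_{g,k}\times\mathscr I^k$.

Write $\Omega_{g,k,\beta}$ for the Gromov--Witten classes of $X$. Theorems \ref{thm:deg} and \ref{thm:fermat} show that
\begin{equation}\label{eq:sum}
\sum_{\deg\beta=d}\Omega_{g,k,\beta}(\alpha_1,\dots,\alpha_k)\in\T(\MM_{g,k})\otimes\C
\end{equation}
for all $k$ and all insertions.

To separate the finitely many classes $\beta$ which contribute, add $m$ markings with insertions $\delta_1,\dots,\delta_m\in H^2(X)$ and push forward along the map which forgets them. This map is defined over $\Q$, so the pushforward preserves $\T$. By the divisor axiom, the effect on \eqref{eq:sum} is to multiply the term of $\beta$ by $\prod_i\langle\delta_i,\beta\rangle$. So we may weight the sum by any polynomial function on $H_2(X,\Q)$. Choosing a polynomial which is $1$ at one contributing class and $0$ at the others proves the theorem. \qed

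\subsection{Proof of Corollary \ref{crl:main}}

The even cohomology of $\MM_{g,k}$ is tautological for $g=0$ \cite{Ke}, for $g=1$ \cite{Pe1}, and for $g=2$ and $k<20$ \cite{Pe2}. For all $g$ and $k$, the group $H_i(\MM_{g,k})$ is tautological when $i\le14$ is even \cite{CLP}. Our classes have no odd part, so (1) follows.

For (2), the proofs above show that it suffices to treat a class in $\im\Gamma_D$, with $D$ smooth projective of Fermat type and $\Gamma_D$ homogeneous. By Theorem \ref{thm:fermat} such a class is a sum of Hodge classes. Polarizable Hodge structures are semisimple, so it is the image of a sum of Hodge classes on $D$. We must therefore prove the Hodge conjecture for $D$.

We use the homological form of the conjecture \cite[\S7]{Ja}. For any variety $X$, let $W_j(X)$ be the lowest weight part of $H^{BM}_{2j}(X)$. It is a polarizable Hodge structure of weight $-2j$. Call $X$ \emph{good} if, for all $j$, the Hodge classes in $W_j(X)$ are classes of algebraic cycles. For a closed subvariety $F\subset X$ there is an exact sequence
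$$W_j(F)\longrightarrow W_j(X)\longrightarrow W_j(X\smallsetminus F)\longrightarrow0,$$
and by semisimplicity it stays exact on Hodge classes.

Hence an open subset of a good variety is good, and $X$ is good whenever $F$ and $X\smallsetminus F$ are. A variety with a good finite \'etale cover is good, by the trace map. Each stratum of $D$ is covered by an open subset of a product of projective Fermat hypersurfaces, since $\PP^1$ is a Fermat hypersurface of degree one. Under the hypothesis of (2), it follows that $D$ is good. \qed

\subsection{Two further consequences}

The first concerns the original analytic classes of \cite{FJR}.

\begin{crl}
Let $\alpha_1,\dots,\alpha_k$ be narrow, and let $\Lambda$ be the class of these insertions defined by the virtual cycle of \cite{FJR}. For every gluing map $\iota:\prod_v\MM_{g_v,k_v}\to\MM_{g,k}$,
$$\iota^*\Lambda\in\Big(\bigotimes_v\T(\MM_{g_v,k_v})\Big)\otimes\C.$$
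\end{crl}

\begin{proof}
By \cite{CLL}, $\Lambda$ agrees with the class \eqref{eq:Lambda} up to normalization. The composition law of \cite{KL} writes $\iota^*\Lambda$ as a sum of tensor products of such classes, with possibly broad insertions at the nodes. Apply Theorem \ref{thm:LG} to each factor.
\end{proof}

\begin{rem}
Graber and Pandharipande \cite{GP} showed that certain algebraic classes are not tautological by finding odd K\"unneth components in their restrictions to the boundary. By the corollary, that argument can never produce a counterexample to Conjecture \ref{conj}.
\end{rem}

The second consequence is an explicit selection rule. Let $W=\sum_ix_i^{a_i}$. Then $\cH_\gamma$ has a basis consisting of the $G$-invariant forms $\bigwedge_i x_i^{b_i-1}dx_i$, where $i$ runs over the variables fixed by $\gamma$ and $0<b_i<a_i$. Write $\{\cdot\}$ for the fractional part.

\begin{crl}
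Let $W=\sum_ix_i^{a_i}$, with any admissible group $G$. Let $\alpha_1,\dots,\alpha_k$ be basis elements, and let $b_{ij}$ be the exponents of $\alpha_j$. If $\Lambda^{W,G}_{g,k}(\alpha_1,\dots,\alpha_k)\neq0$ for some $g$, then
$$\sum_{i,j}\left(\Big\{\frac{n\,b_{ij}}{a_i}\Big\}-\frac12\right)=0$$
for every integer $n$ prime to all the $a_i$.
\end{crl}

\begin{proof}
The basis element with exponents $b_i$ spans an eigenspace of the maximal diagonal symmetry group. Its Hodge type satisfies $\theta=\sum_i(1-2b_i/a_i)$, as one sees by pulling it back to a projective Fermat hypersurface \cite[\S7]{De3}.

Choose an automorphism of the coefficient field $\C$ which raises the $a_i$th roots of unity to the $n$th power for all $i$. It carries this eigenspace to the one with exponents $nb_i \bmod a_i$. By \eqref{eq:kernel}, the map $\Lambda^{W,G}_{g,k}$ is defined over $\Q$, so it is also nonzero on the conjugate insertions. Theorem \ref{thm:LG} applied to them gives the stated equation.
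\end{proof}

\end{document}
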